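\documentclass{article}
\usepackage[margin=2.4cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Colored triangulations are branched polymers\\ up to a sharp threshold in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melonic triangulations, which have Gurau degree zero, converge to the continuum random tree. We determine for which degrees this persists. A uniform colored triangulation with $2n$ simplices and degree $\delta_n$, rescaled by $n^{-1/2}$, converges to that tree if and only if $\delta_n=o(n^{1/2})$ in dimension three, and if and only if $\delta_n=o(n^{1/4})$ in dimension four. In every dimension $D\ge3$ we identify the limit at each fixed degree and throughout the critical window. It is a Brownian graph with finitely many cycles. Beyond the window there is no limit with non-atomic volume.
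\end{abstract}

\section{Introduction}

Tensor models generate random triangulations of any dimension $D$. Their $1/N$ expansion \cite{Gurau} is indexed by a non-negative integer, the degree $\delta$, which plays the part of the genus in matrix models. For $D\ge3$, the triangulations of degree zero are the melonic ones \cite{BGRR}. Gurau and Ryan \cite{GR}, building on Albenque and Marckert \cite{AM}, showed that these converge to the continuum random tree of Aldous \cite{Aldous}.

It is natural to ask whether raising the degree leads out of this branched polymer phase. The question motivated the double scaling limits of \cite{DGR,GS}. Gurau and Schaeffer \cite{GS} enumerated the graphs of each fixed degree, and suggested that the rescaling $n^{-1/2}$ should give a non-trivial continuum limit for every fixed $\delta\geq1$. To our knowledge, no such limit has been established, and the metric has not been studied for a prescribed degree growing with the size. Related works treat a different grading \cite{FLT}, or graphs with no constraint on the degree \cite{Carrance}.

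We settle the question at the scale $n^{1/2}$, for the distance used in \cite{GR} and for every sequence of degrees. The threshold is
\[
\delta\asymp n^{\alpha},\qquad \alpha=\max\Big(0,\frac{6-D}{2D}\Big).
\]
When $\delta=O(n^\alpha)$, the limits are Brownian graphs with a random number of cycles, whose law we compute. They all have Hausdorff dimension $2$. When $\delta/n^\alpha\to\infty$, no subsequence converges to a space with non-atomic volume. We do not identify the geometry in this last regime, and we do not study the random walk. The precise statement is Theorem \ref{th:main}.

Besides \cite{GR}, two papers have shaped the argument. From \cite{GS} we take the chains, the method of deleting dipoles, and the competition between degree spent on leaves and degree spent on cycles. We reprove what we need of this, with bounds uniform in the degree. From Addario-Berry, Broutin and Goldschmidt \cite{ABG} we take the limit spaces and the depth-first encoding of cycles, which has a precursor in \cite{Spencer}. We also use the switching of $\rho$-pairs from crystallization theory \cite{Lins,BG}, and the invariance principle of Broutin and Marckert \cite{BM}.

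Section \ref{sec:graphs} encodes colored graphs by marked trees, and Section \ref{sec:distance} compares the distance in a triangulation with the depth in its tree. Section \ref{sec:hausdorff} states the theorem and proves convergence. Section \ref{sec:beyond} deals with degrees above the threshold. Two combinatorial lemmas are proved in the appendices.

\section{Tensor models and colored graphs}\label{sec:graphs}

Fix $D\ge3$. The letters $C,c$ denote positive constants that depend only on $D$ unless stated otherwise, and ``whp'' means with probability tending to one. We write $(x)_h=x(x-1)\cdots(x-h+1)$.

\subsection{Faces, degree and flips}

A \textbf{colored graph} is a finite connected bipartite multigraph in which every vertex meets exactly one edge of each color $0,\dots,D$. Its \textbf{size} $n$ is the number of black vertices. It is \textbf{rooted} by choosing a black vertex, or equivalently an edge of color $0$. Rooted graphs have no non-trivial automorphism. A \textbf{face} is a bicolored cycle. If there are $F$ faces, the (reduced) \textbf{degree} is
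\begin{equation}\label{eq:degree}
\delta=\tbinom D2\, n+D-F .
\end{equation}
Let $\cC(n,\delta)$ be the set of rooted colored graphs of size $n$ and degree $\delta$, and let $Z_{n,\delta}$ be its cardinality. We use three known facts.
\begin{description}
\item[(F1)] Each cyclic order of the colors embeds the graph in an oriented surface, called a jacket. The average genus of the jackets is $\delta/D$ \cite{Gurau,GS}. In particular $\delta\ge0$.
\item[(F2)] The degree vanishes exactly for \textbf{melonic} graphs \cite{BGRR}. They arise from the two-vertex graph, the \textbf{elementary melon}, by repeatedly inserting on an edge two vertices joined by $D$ edges. From size $2$ on, they contain two disjoint such pairs.
\item[(F3)] If $D$ is even, so is $\delta$ \cite{CCDG}. Indeed, viewing the colors as permutations and comparing signs gives $F\equiv\binom{D+1}2n \pmod 2$.
\end{description}

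To \textbf{flip} two edges of the same color $i$ is to exchange their white ends. For each $i'\ne i$, this splits a face in two if both edges lie on the same $(i,i')$-face, and merges two faces otherwise. Two edges of the same color that share all their $D$ faces form a \textbf{handle pair} (a $\rho_D$-pair in \cite{BG}).

A colored graph is a \textbf{block} if it has no two-edge cut, and a \textbf{prime} if it has no handle pair. Every face crosses a cut an even number of times, so a two-edge cut is a handle pair. Thus primes are blocks. A block of size at least $2$ is called a \textbf{defect}.

\subsection{Three descriptions of a colored graph}

\subsubsection{Gluings}

A \textbf{gluing} $\omega$ consists of $N$ disjoint colored graphs, its \textbf{pieces}, a root vertex, and a color-preserving permutation $\pi$ of their edges. The cycles of $\pi$ are called \textbf{classes}. The graph $G(\omega)$ joins the black end of each edge $e$ to the white end of $\pi(e)$. The incidence graph $\Gamma$ has the pieces and the classes as vertices, and each edge $e$ joins its piece to its class. We require $\Gamma$ to be connected, and call its cyclomatic number $q$ the \textbf{surplus}. The gluing is \textbf{good} if every cycle of $\Gamma$ uses at least four colors.

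Let $\Omega(n,\delta)$ be the set of gluings of primes, of total size $n$, such that $\sum_P\delta(P)+Dq=\delta$, where the sum runs over the pieces.

\begin{lemma}\label{lem:gluing}
(a) Every rooted colored graph is $G(\omega)$ for a unique gluing of blocks with surplus $0$. Its degree is the sum of the degrees of these blocks.

(b) Every element of $\cC(n,\delta)$ is $G(\omega)$ for some $\omega\in\Omega(n,\delta)$. The good elements of $\Omega(n,\delta)$ are mapped injectively into $\cC(n,\delta)$.
\end{lemma}

\begin{proof}
The least number of transpositions with product $\pi$ is $|\pi|=N-1+q$. So $G(\omega)$ arises from the pieces by $|\pi|$ flips, each of which lowers the number of faces by at most $D$. If exactly $D|\pi|$ faces are lost, then \eqref{eq:degree} gives the degree $\sum_P\delta(P)+Dq$.

Let $\Gamma_{ii'}$ be the incidence graph between the $(i,i')$-faces of the pieces and the classes of color $i$ or $i'$. If $\omega$ is good, every $\Gamma_{ii'}$ is a forest, so every flip merges $D$ pairs of faces. Then $G(\omega)$ is connected and has the degree just stated. Its $(i,i')$-faces correspond to the components of $\Gamma_{ii'}$, and they visit each class in the cyclic order $\pi$.

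(a) Flip two-edge cuts until none is left. Each flip adds a component, so $q=0$. Conversely, in such a gluing, two vertices of one block are joined by three edge-disjoint paths, which lift to $G(\omega)$. Vertices of different blocks are separated by two edges. So $G(\omega)$ determines the vertex sets of the blocks. One finds the edges of a block by following faces until they return to it.

(b) Flip handle pairs until none is left. Each flip creates $D$ faces, so the process stops, after $s$ flips say, at a union of primes. Reversing it gives a gluing with $|\pi|\le s$ that loses $Ds$ faces. Hence $s=|\pi|$ and $\omega\in\Omega(n,\delta)$.

Now let $\omega$ be good. Two edges of one class form a handle pair of $G(\omega)$. Suppose that two edges of color $i$ in different classes did so too. For each $i'\neq i$, the two classes are joined by a path in $\Gamma_{ii'}$, which projects to a trail of $\Gamma$. Any three colors span a forest in $\Gamma$, so all these trails coincide. Their first two edges then have color $i$ and form a handle pair in a prime, which is absurd. Thus $G(\omega)$ determines the classes, their cyclic orders, and $\omega$.
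\end{proof}

\subsubsection{Marked trees}

Fix an order on the edges of each rooted piece, using the order of the colors for the elementary melon. A \textbf{tree} is a plane tree whose internal vertices, or \textbf{nodes}, are rooted pieces. A node of size $k$ has one \textbf{slot} for each of its $(D+1)k$ edges. Each slot is empty or carries a node. A node in a slot of color $i$ has its colors shifted by $i$ modulo $D+1$, so that its root edge has color $i$.

Explore the tree depth first, keeping the unvisited slots of the discovered nodes on a stack. A \textbf{mark} is a pair $(e,e')$, where $e$ is an empty slot and $e'$ is another slot of the same color that is on the stack when $e$ is visited. Different marks must have different first entries.

Gluings of surplus $q$ are in bijection with trees carrying $q$ marks. To see this, start from the root piece and reveal $\pi(e)$ for the top slot $e$ of the stack. If $\pi(e)$ lies in a new piece, put that piece in the slot $e$, with root edge $\pi(e)$, and stack all its edges. Otherwise $e$ is empty. At all times, the revealed part of $\pi$ consists of cycles and of one path, possibly trivial, ending at each slot of the stack. So for an empty slot, $\pi(e)$ is the first edge either of the path ending at $e$ or of the path ending at another slot $e'$. In the second case record the mark $(e,e')$. The procedure is reversible. Each unmarked empty slot closes one class, so there are $q$ marks.

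Write $G(T)$ for the graph of an unmarked tree $T$. Removing the last mark $(e,e')$ changes $\pi$ by the transposition of $e$ with the empty slot reached from $e'$ by following root edges. Hence $G(\omega)$ arises from $G(T)$ by $q$ flips, each between an edge $e$ and an edge in the class of $e'$.

\subsubsection{Multisets of defects}

Suppose a tree of total size $n$ has $\ell$ defects, of total size $K$, with $n_P$ copies of the rooted defect $P$. It has $M=(D+1)n$ slots and $N=n-K+\ell$ nodes. By the cycle lemma there are $M!/(M+1-N)!$ trees on these nodes if the nodes are labelled. The number of unlabelled trees is therefore
\begin{equation}\label{eq:count}
Z_{n,0}\,\frac{w(K,\ell)}{\prod_P n_P!},\qquad w(K,\ell)=\frac{(n)_K}{(Dn+2)(Dn+3)\cdots(Dn+1+K-\ell)} .
\end{equation}
For $K\le n$ one has
\begin{equation}\label{eq:w}
e^{-CK^2/n}\le\frac{w(K,\ell)}{(Dn)^\ell D^{-K}}\le1,\qquad \frac{w(K+1,\ell)}{w(K,\ell)}=\frac{n-K}{Dn+2+K-\ell}.
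\end{equation}
Contracting a path and counting again shows that, in a uniform tree with labelled nodes,
\begin{equation}\label{eq:path}
\Prob(\text{a prescribed descending path of $h$ attachments is present})=1/(M)_h .
\end{equation}

\subsection{Chains and the number of defects}

In a rooted block, a \textbf{rung} is a pair of non-root vertices joined by exactly $D-1$ edges. Two disjoint rungs are \textbf{linked} by a color if both edges of that color leaving one of them end on the other. A \textbf{chain} is a maximal sequence of $t\ge3$ successively linked rungs. It is described by colors $i_0,\dots,i_t$, with consecutive colors distinct, where $i_0$ and $i_t$ are the colors leaving its ends. It is \textbf{unbroken} if only two colors occur, and \textbf{broken} otherwise. For given $t$ and end colors, the number of broken chains is between $D^{t-3}$ and $D^t$.

A \textbf{replacement} substitutes for a chain another one with the same end colors, where either both are broken or both alternate the same two colors. A \textbf{shape} is an equivalence class of rooted blocks under replacements.

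\begin{lemma}\label{lem:structure}
Consider a rooted defect of degree $j$.

(a) Its chains are disjoint. The two edges of any link in a broken chain form a handle pair. Replacements preserve the degree, the other chains, and the properties of being a block or a prime.

(b) One has $j\ge D-2$. There are at most $Cj$ chains, and at most $Cj$ vertices outside them.
\end{lemma}

\begin{lemma}\label{lem:jacket}
There are at most $C^kk^{2j/D}$ rooted colored graphs of size $k$ and degree $j$. Let $n\ge k$ be large and $h\geq1$. At most $C^kh^{2j/D}$ of these graphs have no set of more than $h$ vertices whose diameter, in the graph distance, is at most $2\log^3n$.
\end{lemma}

The proofs are in Appendices \ref{app:structure} and \ref{app:jacket}. It follows that there are at most $(Cj^{2/D})^j$ shapes of degree $j$. For $j\ge1$ define
\[
W_j=\sum_{P}D^{1-k(P)},
\]
where $P$ runs over the rooted primes of degree $j$ and $k(P)$ is the size. All chains of a prime are unbroken. So, under the law proportional to $D^{-k(P)}$ and given the shape, $k(P)$ is at most $Cj$ plus twice a sum of at most $Cj$ independent geometric variables of ratio $D^{-2}$. Hence
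\begin{equation}\label{eq:W}
W_j\le(Cj^{2/D})^j,\qquad \E\, e^{k(P)/2}\le C^j .
\end{equation}

Two examples will be useful. Two pairs of vertices, each joined by $D-1$ edges and linked by both remaining colors, form a prime of size $2$ and degree $D-2$. In particular $W_{D-2}>0$. Three such pairs, linked cyclically by three different colors, form a block of size $3$ and degree $D$.

\section{Distance and depth}\label{sec:distance}

\subsection{Distance}

A \textbf{bubble} is a connected component of the graph left after erasing one color. The triangulation dual to $G$ has a $D$-simplex for each vertex of $G$ and a vertex for each bubble. For vertices $x,y$ of $G$, let $d(x,y)$ be the least number of steps from $x$ to $y$, where each step stays within a bubble. This differs by at most $1$ from the distance, in the $1$-skeleton of the triangulation, between any vertex of the simplex $x$ and any vertex of the simplex $y$. Up to a bounded error it is therefore the distance studied in \cite{GR}.

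Flipping two edges that lie in different bubbles merges those bubbles. In particular, each bubble of $G(T)$ meets a connected set of nodes of $T$. So $d$ is additive along paths of $T$, up to an error $O(k)$ when the path is cut at a node of size $k$.

\subsection{Depth}

Set
\[
\Lambda^{-1}=(D+1)\sum_{i=1}^D\frac1i,\qquad \kappa=\sqrt{\frac{D+1}{D}} .
\]
A multiset of pieces of total size $n$ is \textbf{tame} if $K\le n^{2/3}$ and all defects have size at most $\log^2n$. Let $T$ be a uniform tree on a tame multiset. Index its $M+1$ nodes and empty slots in depth-first order, and let $H(x)$ be the height of position $x$.

We use the following result \cite[Theorem 3]{BM}. Consider uniform plane trees with $M+1\to\infty$ vertices and prescribed offspring numbers, all $o(\sqrt M)$. Suppose that the empirical offspring law converges, together with its second moment, to a law of mean $1$ and variance $\sigma^2>0$. Then the height process and the \L ukasiewicz walk, divided by $\sqrt M$ and with time rescaled to $[0,1]$, converge jointly to $(2\be/\sigma,\sigma\be)$. Here $\be$ is a normalized Brownian excursion. In our case $\sigma^2=D$, so
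\begin{equation}\label{eq:height}
\big(H(\lfloor Ms\rfloor)/(\kappa\sqrt n)\big)_{s\in[0,1]}\longrightarrow2\be ,
\end{equation}
and the stack has maximal size of order $\sqrt n$.

\begin{lemma}\label{lem:depth}
The following hold in probability, uniformly in the position $x$.

(a) The defects among the ancestors of $x$ have total size $o(\sqrt n)$.

(b) The distance in $G(T)$ from the root to $x$ is $\Lambda H(x)+o(\sqrt n)$.

(c) For each color, the stack at time $x$ holds $\frac{D}{2(D+1)}H(x)+o(\sqrt n)$ slots of that color.
\end{lemma}

\begin{proof}
By \eqref{eq:height} we may restrict to heights $h\le A\sqrt n$, with $A$ fixed. The ancestral line of $x$ is a sequence of $h$ slots. By \eqref{eq:path}, the expected number of ancestral lines with a given property is at most $M^h/(M)_{h-1}=O_A(n)$ times its probability for $h$ independent uniform slots. It suffices to show that, for independent slots, deviations of size $\varepsilon\sqrt n$ have probability smaller than any power of $n$.

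A given defect of size $k$ is drawn with probability $k/n$. So the sum in (a) has mean at most $hK\log^2n/n=o(\sqrt n)$, and Hoeffding's inequality proves (a).

Every piece has equally many slots of each color, so the successive colors $u_1,\dots,u_h$ are independent and uniform. The ends of a path of elementary melons share a bubble exactly when the word along the path misses a color. Let $g(u)$ be the least number of factors, each missing a color, into which $u$ can be cut. The distance in (b) is $g(u)$, up to a constant times one plus the sum in (a). Greedy cutting is optimal. The greedy factors have independent lengths, distributed as the time needed to collect $D$ given colors, whose mean is $\Lambda^{-1}$. Thus $\E g=\Lambda h+o(h)$. Changing one letter changes $g$ by at most $2$, and McDiarmid's inequality proves (b). The constant $\Lambda$ is the one found in \cite{GR}.

An elementary melon on the ancestral line leaves on the stack a set of slots determined by two consecutive letters. This set has mean size $D/2$, shared equally among the colors by cyclic symmetry. McDiarmid's inequality and (a) prove (c).
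\end{proof}

\section{Hausdorff dimension and the scaling limit}\label{sec:hausdorff}

The statement involves the following objects.
\begin{description}
\item[The triangulation as a metric space:] $X(G)$ is the vertex set of a graph $G$ of size $n$, with the distance $d/(\Lambda\kappa\sqrt n)$ and the uniform probability measure. Convergence is in distribution, for the Gromov--Hausdorff--Prokhorov topology.
\item[Brownian graphs:] Put $m_q=\E\big[(\int_0^1\be)^q\big]$, and let $\tilde\be$ have the law of $\be$ biased by $(\int\be)^q$. Choose $q$ independent uniform points $(s_i,y_i)$ under the graph of $2\tilde\be$. In the real tree coded by $2\tilde\be$, identify the point $s_i$ with its ancestor at height $y_i$. The quotient, with the image of Lebesgue measure, is denoted $\cB_q$ \cite{ABG}. Thus $\cB_0$ is the continuum random tree. Each $\cB_q$ has $q$ independent cycles, a non-atomic measure and Hausdorff dimension $2$.
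\item[The window parameter:] With $\beta=D^{3/2}/\sqrt{D+1}$, set
\[
\lambda_n=\beta n^{3/2}\Big(\frac{\delta_n}{(D-2)W_{D-2}\,n}\Big)^{D/(D-2)} .
\]
For $D\le5$, this is a constant times $(\delta_n/n^\alpha)^{D/(D-2)}$.
\end{description}

\begin{theorem}\label{th:main}
Let $D\ge3$, and let $G_n$ be uniform in a non-empty set $\cC(n,\delta_n)$, with $n\to\infty$.

(i) If $\delta_n=\delta$ is fixed, then $X(G_n)\to\cB_Q$, where
\[
\Prob(Q=q)\ \propto\ \frac{\beta^qm_q}{q!}\sum_{\ell:\;2\ell+3q=B}\ \frac1{\ell!}\sum_{\substack{j_1,\dots,j_\ell\ge1\\ j_1+\dots+j_\ell=\delta-Dq}}W_{j_1}\cdots W_{j_\ell},
\]
and $B$ is the largest value of $2\ell+3q$ for which the inner sum is non-zero.

(ii) Let $D\le5$, $\delta_n\to\infty$ and $\lambda_n\to\lambda<\infty$. For $D=5$, assume that $\delta_n$ is constant modulo $3$. Then $X(G_n)\to\cB_Q$, where
\[
\Prob(Q=q)\ \propto\ \lambda^qm_q/q!\qquad\text{for those $q\geq0$ with}\quad Dq\equiv\delta_n \pmod{D-2}.
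\]
When $\lambda=0$, this means that $Q$ is the least such $q$.

(iii) If $\delta_n/n^\alpha\to\infty$, then no subsequence of $X(G_n)$ converges to a random compact space whose measure is almost surely non-atomic.
\end{theorem}

Every sequence of degrees has a subsequence covered by one of the three cases. The case $\delta=0$ is the theorem of \cite{GR}. For $D=3,4$, the congruence in (ii) is automatic, and $Q=0$ in (i), since all the degree can be spent on primes of degree $D-2$. This gives the following.

\begin{corollary}
For $D=3$, the space $X(G_n)$ converges to the continuum random tree if and only if $\delta_n=o(n^{1/2})$. For $D=4$, it does so if and only if $\delta_n=o(n^{1/4})$.
\end{corollary}

In higher dimension, cycles appear already at fixed degree. For instance, if $D\ge7$ and $\delta=Dq$, the limit is $\cB_q$, because $2/(D-2)<3/D$.

\subsection{Adding the marks}

Let $\cN_q(T)$ be the number of ways to put $q$ marks on $T$.

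\begin{lemma}\label{lem:marks}
Let $T$ be a uniform tree on a given multiset of primes, and let $V$ be the sum of the squared sizes of its defects. For all $q\geq1$,
\begin{equation}\label{eq:moment}
\E[\cN_q^2]^{1/2}\le(Cn^{3/2})^q\,q^{-q/2}\,(1+V/n)^{q/2}.
\end{equation}
If $q\ge0$ is fixed and the multiset is tame, then $\E\,\cN_q\sim(\beta n^{3/2})^qm_q/q!$. Moreover, a uniform gluing $\omega$ of these primes with surplus $q$ is good whp, and $X(G(\omega))\to\cB_q$.
\end{lemma}

\begin{proof}
If $S$ is the maximal size of the stack, then $\cN_q\le(MS)^q/q!$. Let $z_i$ be the offspring numbers minus one, so that $\sum z_i=-1$ and $\sum z_i^2\le C(n+V)$. Take independent uniform $U_i\in[0,1]$, and put $Y_s=\sum z_i(\mathbf 1_{U_i\le s}-s)$. By the cycle lemma, $S$ is stochastically at most $2\sup|Y|+C$. The process $Y_s/(1-s)$ is a martingale. Doob's inequality on $[0,\frac12]$ and time reversal give $\E\sup|Y|\le C\sqrt{n+V}$. Changing $U_i$ changes $\sup|Y|$ by at most $|z_i|$. By McDiarmid's inequality, $\E S^{2q}\le(Cq(n+V))^q$, which proves \eqref{eq:moment}.

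Now let the multiset be tame. The nodes among the first $x$ positions have $x+O(\sqrt n)$ slots in total, uniformly in $x$ and in probability. So the vertices of $G(T)$, and also the $Dn+o(n)$ empty slots, are asymptotically uniform in depth-first order. By \eqref{eq:height}, Lemma \ref{lem:depth}(b) and additivity of $d$, the space $X(G(T))$ converges to the tree coded by $2\be$.

Represent a possible mark $(e,e')$ by the position of $e$ divided by $M$, and the height of $e'$ divided by $\kappa\sqrt n$. Give it mass $n^{-3/2}$. Apply Lemma \ref{lem:depth}(c) to the ancestors of $e$. Jointly with \eqref{eq:height}, the resulting measure converges to Lebesgue measure under the graph of $2\be$, multiplied by
\[
D\cdot\frac{D}{2(D+1)}\cdot\kappa=\frac\beta2 .
\]
Tuples of marks with a repeated first entry are negligible. With the uniform integrability given by \eqref{eq:moment}, this yields the asymptotics of $\E\cN_q$. It also shows that the height process and the marks of a uniform gluing converge jointly to $2\tilde\be$ and the points $(s_i,y_i)$.

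The $2q$ limiting points of the tree are almost surely distinct. So the flips leading from $G(T)$ to $G(\omega)$ whp involve pairwise different bubbles, and merge them. Up to $O(q)$, the new distance is the quotient distance. This is a minimum of finitely many sums of distances in $G(T)$, so it passes to the limit.

Finally, each cycle of $\Gamma$ contains a path of the incidence tree of $T$ between two marked classes. If that path missed a color, its ends would be at distance $o(\sqrt n)$ by Lemma \ref{lem:depth}(a). Whp they are not, so every cycle uses all $D+1\geq4$ colors.
\end{proof}

\subsection{Proof of parts (i) and (ii)}

We show that a uniform $\omega\in\Omega(n,\delta)$ is good whp and that $X(G(\omega))$ has the stated limit. This suffices: by Lemma \ref{lem:gluing}(b), the laws of $G(\omega)$ and $G_n$ are then at total variation distance $o(1)$. In both cases $\delta/\sqrt n$ has a finite limit. In this subsection constants may depend on the sequence $(\delta_n)$.

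Let $\ell_j$ be the number of primes of degree $j\ge1$. By \eqref{eq:count}, the number of gluings with given $q$ and $(\ell_j)$ is
\begin{equation}\label{eq:weights}
Z_{n,0}\;I\;\prod_j\frac{(nW_j)^{\ell_j}}{\ell_j!},\qquad I=\E\Big[\frac{w(K,\ell)}{(Dn)^\ell D^{-K}}\,\cN_q(T)\Big].
\end{equation}
Here the defects are independent, with the prescribed degrees and laws proportional to $D^{-k}$. The tree $T$ is uniform given the defects, and the integrand is zero if $K>n$.

By \eqref{eq:W}, $\E e^{K/2}\le C^\delta$. Since $q\le\delta$, this gives $\E K^{2q}\le(C\delta)^{2q}\le(Cn)^q$. As $V\le K^2$, the bounds \eqref{eq:w} and \eqref{eq:moment} imply
\begin{equation}\label{eq:Ibound}
I\le(Cn^{3/2})^qq^{-q/2}.
\end{equation}

Now fix $q$ and the numbers $\ell_j$ for $j>D-2$, all but finitely many of them zero. By \eqref{eq:W} the multiset is tame whp. For $K=O(\sqrt n)$, the ratio inside $I$ equals
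\[
\exp\Big(-\frac{K^2+(K-\ell)^2/D}{2n}+o(1)\Big).
\]
By the law of large numbers, it converges in probability to a constant $\gamma>0$ that does not depend on the fixed parameters. The second moment bound \eqref{eq:moment} makes the non-tame multisets negligible. Lemma \ref{lem:marks} therefore gives
\begin{equation}\label{eq:Ilimit}
I\sim\gamma\,(\beta n^{3/2})^qm_q/q! .
\end{equation}
It also shows that, given these parameters, $\omega$ is good whp and the limit is $\cB_q$. It remains to find the law of the parameters.

If $\delta$ is fixed, there are finitely many terms \eqref{eq:weights}, of order $Z_{n,0}\,n^{\ell+3q/2}$. Keeping the largest ones proves (i).

For (ii), write
\[
\bar D=D-2,\qquad \theta=\Big(\frac{\delta}{\bar DW_{\bar D}\,n}\Big)^{1/\bar D},\qquad J=Dq+\sum_{j>\bar D}j\ell_j .
\]
Then $\lambda_n=\beta n^{3/2}\theta^D$ and $\ell_{\bar D}=(\delta-J)/\bar D$. Divide \eqref{eq:weights} by $Z_{n,0}(nW_{\bar D})^{\delta/\bar D}/(\delta/\bar D)!$, with factorials defined by the Gamma function. The result is
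\[
\chi\; I\,\theta^{Dq}\prod_{j>\bar D}\frac{(nW_j\theta^j)^{\ell_j}}{\ell_j!},\qquad J\le\delta,\quad J\equiv\delta\pmod{\bar D},
\]
where $\chi\le3$, and $\chi\to1$ for fixed $J$. By \eqref{eq:Ibound}, $I\theta^{Dq}\le(C\lambda_n)^qq^{-q/2}$, which is summable in $q$.

We have $\theta=O(n^{-3/(2D)})$ and $\delta=O(n^\alpha)$, so $\delta^{2/D}\theta\to0$. By \eqref{eq:W}, for each fixed $j_0$,
\[
\sum_{j_0\le j\le\delta}nW_j\theta^j=O(n\theta^{j_0}).
\]
There are three cases.
\begin{description}
\item[$D=3$:] Here $n\theta^2$ converges and $n\theta^3\to0$. So $\ell_2$ is asymptotically Poisson and independent of $q$, and whp there are no primes of higher degree.
\item[$D=4$:] All degrees are even and $n\theta^4\to0$. Whp all defects have degree $2$.
\item[$D=5$:] The terms containing a prime of degree at least $4$ have total weight $O(n\theta^4)=O(\lambda_n^2/\delta^2)$. The other terms have total weight at least $c\lambda_n^{q_0}$, where $q_0\le2$ is the least solution of $5q_0\equiv\delta\pmod 3$. So whp all defects have degree $3$.
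\end{description}
In each case, \eqref{eq:Ilimit} and dominated convergence give the stated law of $Q$. \hfill$\Box$

\section{Beyond the threshold}\label{sec:beyond}

This section proves part (iii). We now use the unique tree of blocks of Lemma \ref{lem:gluing}(a). For $G_n$, let $K$ be the total size of the defects, $b$ the number of their broken chains, and $\tau$ the number of rungs in those chains. By \eqref{eq:count}, the defects, listed in random order, have a law proportional to $w(K,\ell)/\ell!$. Given the defects, the tree is uniform.

The plan is as follows. A non-atomic limit leaves room to add long cycles in many ways. This forces $b$, and the number of defects of degree $D-2$, to be small. A count then shows that the degree must concentrate in a small region, and that region produces an atom.

\subsection{Lengths of chains}

\begin{lemma}\label{lem:lengths}
Let $\delta\to\infty$ with $\delta=o(n)$. There is $A_0=A_0(D)$ such that whp $K-\tau\le A_0\delta$ and $K\le n/2$. For each $A$ there is $A'$ such that
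\[
\limsup\Prob\big(\tau\le A\sqrt n,\ b>A'(1+\delta/\sqrt n)\big)\le1/10 .
\]
\end{lemma}

\begin{proof}
Condition on the list of shapes. There are at most $C\delta$ chains, and at most $C\delta$ vertices of defects outside them. By \eqref{eq:w}, adding two rungs to an unbroken chain multiplies the weight by at most $D^{-2}$. So the probability that the unbroken chains have at least $2y$ rungs more than the minimum is at most $2^{-y}(1-2D^{-2})^{-C\delta}$. This proves the first bound.

Condition also on the unbroken chains, and assume $K-\tau\le A_0\delta$. Compare the lengths $t_1,\dots,t_b$ of the broken chains with the minimal lengths $3,\dots,3$. By \eqref{eq:w},
\[
\Prob(\tau\ge n/4)\le D^{3b}\tbinom nb e^{-cn}=o(1),
\]
since $b=o(n)$. This proves the second bound.

For the last claim, let $R=3D^3$. To each vector $(t_i)$ with $\tau\le A\sqrt n$, associate the $R^b$ vectors $(Rt_i-r_i)$ with $0\le r_i<R$. Different vectors have disjoint images. By \eqref{eq:w} and the count of broken chains, each image has at least $D^{-3b}\exp(-C_A(1+\delta/\sqrt n))$ times the original weight. Hence the conditional probability of $\tau\le A\sqrt n$ is at most $3^{-b}\exp(C_A(1+\delta/\sqrt n))$.
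\end{proof}

\subsection{Adding long cycles}

A \textbf{tip} is a black vertex all of whose bubbles have at most $2D+4$ vertices. A node is \textbf{bare} if all its slots are empty. Put $k_0=4DA_0$, and let $L$ be the number of bare defects of degree $D-2$ and size at most $k_0$.

Fix $\varepsilon,\eta>0$ and put $r=\varepsilon\sqrt n$. A \textbf{cluster} is a set of at least $\eta n$ tips, of diameter at most $r$. Let $p=2Dk_0+2D$. Let $\cS$ be the set of graphs in $\cC(n,\delta)$ that have $p$ clusters at mutual distances greater than $10r$.

\begin{lemma}\label{lem:switch}
One has $\E[\tau\mathbf 1_\cS]=O(\sqrt n)$ and $\E\big[\binom LD\mathbf 1_\cS\big]=O(n^{(6-D)/2})$, with constants depending on $D,\varepsilon,\eta$.
\end{lemma}

\begin{proof}
For $1\le s\le D-2$, let $\cS_s$ be the set of graphs in $\cC(n,\delta-sD)$ that have $2s$ clusters at mutual distances greater than $4r$. We claim that
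\begin{equation}\label{eq:up}
|\cS_s|=O(n^{-3s/2})\,Z_{n,\delta}.
\end{equation}
Take a graph in $\cS_s$ and choose tips $x_i,y_i$ in its $i$th cluster. There are at least $(\eta n)^{4s}$ choices. For each $i\le s$, flip the edges of color $0$ at $y_{2i-1}$ and $y_{2i}$. These edges share no face, so the new graph lies in $\cC(n,\delta)$.

In the new graph, $d(x_{2i-1},x_{2i})\le2r+1$. Any geodesic between these points must use a merged bubble, and the first one it uses comes from the $i$th flip. That bubble has bounded size and contains $y_{2i-1}$ and $y_{2i}$. So, given the new graph and the $x_i$, there are $O(r^s)$ possibilities for the $y_i$, and they determine the old graph. Thus $|\cS_s|(\eta n)^{4s}\le Z_{n,\delta}\,n^{2s}\,O(r^s)$, which is \eqref{eq:up}.

Next, suppose that we alter a graph in $\cS$ by changing only edges within a vertex set $Y$. At most $|Y|$ of its $p$ clusters are within distance $3r$ of $Y$. The others keep their $(2r+1)$-neighborhoods, so they remain clusters, at mutual distances greater than $4r$.

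A graph in $\cS$ has at least $\tau/2$ links in broken chains. Each gives a handle pair of the whole graph that is not a cut. Flipping it produces an element of $\cS_1$, and this can be undone in $O(n^2)$ ways. Hence $\sum_{G\in\cS}\tau(G)=O(n^2)|\cS_1|$.

Similarly, choose $D$ of the defects counted by $L$, and replace each by a fixed melonic graph on the same vertices. This produces an element of $\cS_{D-2}$, and can be undone in $O(n^D)$ ways. Hence $\sum_{G\in\cS}\binom{L(G)}D=O(n^D)|\cS_{D-2}|$. Both claims follow from \eqref{eq:up}.
\end{proof}

\subsection{Lower bounds on the number of graphs}

\begin{lemma}\label{lem:lower}
Let $\cC(n,\delta)$ be non-empty, with $\delta\to\infty$ and $F\ge n^{0.4}$. Then $Z_{n,\delta}/Z_{n,0}\ge c^\delta\delta^{2\delta/D}$. If moreover $\delta=o(n)$, then
\begin{equation}\label{eq:lower}
\frac{Z_{n,\delta}}{Z_{n,0}}\ge c^\delta n^{-C}a^\delta,\qquad a=\max\Big\{\Big(\frac n\delta\Big)^{\frac1{D-2}},\ \Big(\frac{n^3}\delta\Big)^{\frac1{2D}},\ \delta^{\frac2D}\Big\}.
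\end{equation}
\end{lemma}

\begin{proof}
By (F3), we can adjust degrees exactly using the two blocks of degrees $D-2$ and $D$ from Section \ref{sec:graphs}. We give one construction for each term of $a$.

\emph{Small defects.} Take $\delta/(D-2)-O(1)$ copies of the first block and $O(1)$ copies of the second. Then \eqref{eq:count} and \eqref{eq:w} give the first term.

\emph{Long chains.} Take a rooted connected bipartite cubic graph with $2m$ vertices, properly edge-colored by $0,1,2$. There are at least $m!$ of these. Replace each vertex by two vertices joined by the colors $3,\dots,D$. Replace each edge by a broken chain with that end color and between $s$ and $2s$ rungs, where $s=\lceil\sqrt{n/\delta}\,\rceil$. The cubic graph has no bridge, so the result is a block. Different choices give different blocks.

By Appendix \ref{app:structure}, a broken chain with $t$ rungs has $\binom D2t-D$ internal faces and turns all other faces back. Each of the $2m$ junctions carries $\binom{D+1}2$ further faces. So the degree is $D(m+1)$. Take $m=\delta/D-O(1)$ and complete the degree with $O(1)$ small defects. Since $K^2/n=O(\delta)$, formulas \eqref{eq:count} and \eqref{eq:w} give the lower bound $c^\delta m!\,s^{3m}$. This is the second term.

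\emph{A generic piece.} The same formulas give $Z_{n,\delta}/Z_{n,0}\ge c^{m'}Z_{m',\delta}$ for all $m'\le n$. Choose $m$ such that $\delta-\binom D2m$ lies between two large constants. There are $(m!)^{D-1}$ rooted graphs of size $m$ with a single $(0,1)$-face. For a uniform one, each other pair of colors defines a uniform permutation, so the mean number of faces is $O(\log m)$. Hence at least $(m!)^{D-1}/(2\log^2m)$ of them have one same number of faces, at most $\log^2m$. Insert at their root edge a fixed graph of size $O(\log^2m)$ that brings the degree to $\delta$. The resulting size $m'$ is at most $n$, because $F\ge n^{0.4}$. This gives $c^\delta\delta^{2\delta/D}$.
\end{proof}

\subsection{Proof of part (iii)}

Suppose that, along a subsequence, $X(G_n)$ converges to a space with non-atomic measure. Then no ball of radius $o(\sqrt n)$ can contain a fixed fraction of the vertices with probability bounded below. We call such a ball an \textbf{atom}. Passing to further subsequences, it suffices to treat the cases below.

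\paragraph{Linear degree.} Let $\delta\ge c_0n$ for some $c_0>0$. If $F<n^{0.4}$, there are at most $(D-1)F$ bubbles, and the whole graph is an atom. Otherwise Lemma \ref{lem:lower} gives $Z_{n,\delta}\ge c^nn^{2\delta/D}$, with $c$ depending on $c_0$. Apply Lemma \ref{lem:jacket} with $h=\zeta n$ for a small constant $\zeta$. Whp there is a set of $\zeta n$ vertices of diameter at most $2\log^3n$, which again gives an atom.

\paragraph{Sublinear degree: few chains and few small defects.} Now let $\delta=o(n)$. Given the defects, the depth-first word of the tree is a rotation of a uniformly shuffled word. Assume $K\le n/2$, and consider a set of nodes, chosen from the multiset, whose cardinality tends to infinity. A second moment computation shows that whp a positive fraction of them is followed by any prescribed bounded word of empty slots and elementary melons.

We apply this twice. First, consider a subtree that is a path of $D+2$ elementary melons, attached successively by all $D+1$ colors. Its last black vertex is a tip. So whp there are at least $c_1n$ tips, where $c_1=c_1(D)>0$.

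Second, let $\ell_0$ be the number of defects of degree $D-2$. They have no broken chains, since flipping a link would give a negative degree. Their total size is thus at most $A_0\delta$ whp. If $\ell_0>\delta/(2(D-2))$, at least half of them have size at most $k_0$, and whp $L\ge c\delta$.

The limit is compact and non-atomic. So we can choose $\varepsilon>0$ and an integer $J_0$ such that the following holds with probability at least $9/10$ for large $n$. Every ball of radius $12r$ has at most $c_1n/(2p)$ vertices, and the vertices can be split into $J_0$ parts of diameter at most $r$. Discard the parts with fewer than $\eta n$ tips, where $\eta=c_1/(4J_0)$. Among the others one can greedily choose $p$ parts at mutual distances greater than $10r$. Hence $\Prob(\cS)\ge9/10-o(1)$.

Since $\delta/n^\alpha\to\infty$, we have $n^{(6-D)/2}=o(\delta^D)$. Lemmas \ref{lem:switch} and \ref{lem:lengths} now provide constants $A,A'$ such that, with probability at least $1/2$ for large $n$,
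\begin{equation}\label{eq:event}
\tau\le A\sqrt n,\qquad K-\tau\le A_0\delta,\qquad b\le A'(1+\delta/\sqrt n),\qquad (D-2)\ell_0\le\delta/2 .
\end{equation}
Let $\ell_1=\ell-\ell_0$, and put $\rho=\delta-(D-2)\ell_0-(D-1)\ell_1\ge0$. On the event \eqref{eq:event}, $(D-1)\ell_1+\rho\ge\delta/2$. We shall also use
\[
(Dn)^\ell/\ell!\le C^\delta(n/\delta)^\ell\le C^\delta a^{(D-2)\ell},\qquad (D-2)\ell+\rho=\delta-\ell_1 .
\]

\paragraph{The range $\delta\le n^{0.55}$.} For a shape of degree $j$ with $b'$ broken chains, the sum of $D^{-k}$ over its blocks of size $k\le n$ is at most $C^jn^{b'}$. The number of shapes is at most $C^j$ for $j=D-2$. For $D-1\le j\le\delta$ it is at most
\[
(Cj^{2/D})^j\le C^j\delta^{2(j-D+1)/D}.
\]
There are at most $2^\delta$ lists of degrees, and $n^b=n^{o(\delta)}$ on \eqref{eq:event}. By \eqref{eq:count}, \eqref{eq:w} and \eqref{eq:lower}, the probability of \eqref{eq:event} is at most
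\[
C^\delta n^{o(\delta)}\max_{\ell_1,\rho}\ a^{-\ell_1}\big(\delta^{2/D}/a\big)^\rho .
\]
In this range $a\ge n^{1/D}$ and $\delta^{2/D}/a\le n^{-1/(8D)}$. The bound is therefore $C^\delta n^{o(\delta)-c\delta}\to0$, a contradiction.

\paragraph{The range $\delta>n^{0.55}$.} Now \eqref{eq:event} implies $K\le2A_0\delta$. Put $h=\zeta\delta$. Call a set $U$ of vertices of one defect \textbf{dense} if $|U|>h$ and its diameter, in the graph distance of that defect, is at most $2\log^3n$.

By Lemma \ref{lem:jacket}, there are at most $C^k\min(k,h)^{2j/D}$ rooted defects of size $k$ and degree $j$ with no dense set. This is at most $C^k$ for $j=D-2$, and at most $C^kh^{2(j-D+1)/D}$ for $j\ge D-1$, after increasing $C$. As before, the probability that \eqref{eq:event} holds and there is no dense set is at most
\[
C^\delta n^C\max_{\ell_1,\rho}\ a^{-\ell_1}\big(h^{2/D}/a\big)^\rho\le C^\delta n^C\zeta^{\delta/D}.
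\]
Here $C$ does not depend on $\zeta$, so the bound tends to zero for small $\zeta$. Thus, with probability at least $1/3$, we have $K\le2A_0\delta$ and there is a dense set $U$.

Condition on such a multiset of defects, and fix $U$. At least $|U|$ slots have an end in $U$. Count the elementary melons that descend from these slots through a path of exactly $s$ elementary melons. By \eqref{eq:path}, their expected number is at least
\[
|U|\,\frac{(n-K)_s(D+1)^{s-1}}{(M)_s}\ \ge\ \frac{|U|}{D+1}\Big(1-\frac{K+s}n\Big)^s\ \ge\ c\,\zeta\delta\qquad(1\le s\le n/\delta).
\]
These melons are distinct for different $s$, and each is within distance $s+1$ of $U$. Summing over $s$, the expected number of vertices within distance $n/\delta+1$ of $U$ is at least $c\zeta n$. Since $n/\delta+2\log^3n=o(\sqrt n)$, there is an atom with probability bounded below. This contradiction completes the proof of Theorem \ref{th:main}. \hfill$\Box$

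\appendix

\section{Proof of Lemma \ref{lem:structure}}\label{app:structure}

The argument follows \cite{GS}, keeping track of the dependence on the degree.

\paragraph{Chains.} Two rungs can meet only when $D=3$. If one of them is also linked to a third rung, the four vertices involved have either no outgoing edge or exactly two. This is impossible in a rooted block. So linked rungs meet no other rung, and chains are disjoint. Links cannot close into a cycle, since that cycle would be the whole graph and would contain the root.

Close each end of a chain with $t$ rungs by joining its two half-edges. The result is melonic, so it has $\binom D2t+D$ faces. Each closing edge lies on $D$ of them. The two closing edges share no face if the chain is broken, and share one if it is unbroken. Thus a broken chain has $\binom D2t-D$ internal faces, and every face entering it leaves by the same end. Also, any face through one edge of a link turns back on at least one side, and so contains the other edge. Hence links of broken chains are handle pairs.

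An unbroken chain has $\binom D2t-D+1$ internal faces. Two strands, in its two colors, pass through it, in a pattern fixed by the parity of $t$ and hence by the end colors. By \eqref{eq:degree}, replacements preserve the degree.

The two edges of a cut have the same color, so a two-edge cut cannot separate the vertices of a rung. It meets the interior of a chain, if at all, in one whole link. Hence replacements preserve blocks. They do not affect the other rungs and links.

In an unbroken chain, an edge of a rung lies on a face of length two and belongs to no handle pair. An edge of a link lies on a face of length four, so it can only pair with the other edge of that link. It does so exactly when the two strands belong to the same face, which does not depend on the length. Handle pairs among the remaining edges are unaffected. Hence replacements preserve primes. This proves (a).

\paragraph{Deleting dipoles.} A \textbf{dipole} is a pair of vertices joined by exactly $m\ge2$ edges. In a defect, $m\le D-1$. To delete it, remove its vertices and reconnect the two half-edges of each of the other $r=D+1-m$ colors. In a sequence of deletions we keep the original value of $m$. A deletion may then produce a ring, that is, an edge without vertices. We count a ring as a component with $D$ faces and degree zero.

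Suppose that a deletion splits a component into $t$ components, containing $r_1,\dots,r_t$ of the new edges. The size drops by one, and $\binom m2$ faces disappear. For each pair of the $r$ reconnected colors, the number of faces changes by $\pm1$. It increases if the two new edges lie in different components. So the sum of the degrees of the components changes by at most
\begin{equation}\label{eq:delete}
-\tbinom D2+\tbinom m2-\tbinom r2+2\sum_i\tbinom{r_i}2+D(t-1)=-\sum_i(r_i-1)(D-r_i).
\end{equation}
For the first deletion in a block, all $r_i$ lie in $[2,D-1]$. So $j\ge D-2$ if there is a dipole.

Let $p_{ii'}(v)$ be half the length of the $(i,i')$-face through $v$. Formula \eqref{eq:degree} reads
\begin{equation}\label{eq:local}
j-D=\sum_{v\text{ black}}\phi(v),\qquad \phi(v)=\tbinom D2-\sum_{i<i'}\frac1{p_{ii'}(v)} .
\end{equation}
Always $\phi(v)\ge-D$, and $\phi(v)\ge D(D-3)/4$ if $v$ lies in no dipole. So $j\ge D$ if there is no dipole.

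\paragraph{The number of chains.} Delete, one after another, the members of a maximal family $\cD$ of disjoint dipoles. Form an incidence graph whose vertices are these dipoles and the final components. For each reconnected color of a dipole, join the dipole to the component containing the corresponding edge. This graph is connected. Its cyclomatic number is the sum of $r-t$ over all deletions, which is at most $j$ by \eqref{eq:delete}.

It has no vertex of valency one, because we started from a block. So its vertices of valency at least three have total valency at most $6j$. At most $j$ components have positive degree. A component of degree zero and valency two must be a ring. Otherwise, by (F2), it would contain a double edge avoiding its new edges, contradicting the maximality of $\cD$.

Remove the vertices of valency at least three and the components of positive degree. What remains is a union of $O(j)$ paths, or one cycle. Along these, dipoles with $r=2$ alternate with rings, and each interior ring represents a link. Hence all but $O(j)$ members of $\cD$ lie in chains. Each chain has an inner rung, which meets no other dipole and so belongs to $\cD$. Each path meets at most two chains, so there are $O(j)$ chains.

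\paragraph{The remaining vertices.} By replacements, shorten every chain to at most four rungs. Every dipole meets a chain or a member of $\cD$ outside the chains. So only $O(j)$ vertices now lie in dipoles. For $D\ge4$, formula \eqref{eq:local} bounds the size by $O(j)$.

For $D=3$, a black vertex in no dipole has $\phi(v)\ge1/6$, unless all its faces have length four. So $O(j)$ vertices lie on a face of another length. Suppose some $v$ is at graph distance more than four from all of these. The four involutions $s_0,\dots,s_3$ defined by the colors then commute near $v$. So the vertices $s_0^{a_0}s_1^{a_1}s_2^{a_2}s_3^{a_3}v$, with $a_i\in\{0,1\}$, form a set closed under all four, and the size is at most $8$. In either case the size is $O(j)$. This proves (b). \hfill$\Box$

\section{Proof of Lemma \ref{lem:jacket}}\label{app:jacket}

The number $\epsilon_g(E)$ of rooted one-vertex maps with $E$ edges and genus $g$ satisfies the Harer--Zagier recursion \cite{HZ}
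\[
(E+1)\epsilon_g(E)=2(2E-1)\epsilon_g(E-1)+(E-1)(2E-1)(2E-3)\epsilon_{g-1}(E-2).
\]
By induction, $\epsilon_g(E)\le5^EE^{2g}$ for $E\geq1$. Touring a spanning tree encodes any rooted map by the positions of the tree edges in the tour, a plane tree, and a one-vertex map of the same genus. So there are at most $C^EE^{2g}$ rooted maps with $E$ edges and genus $g$.

By (F1), a colored graph of degree $j$ has a jacket of genus at most $j/D$. The graph is determined by this map and its colors. Since $j\le\binom D2k$, the first bound follows.

For the second bound, grow a ball around any vertex until its next layer has at most $2/\log^2n$ times as many vertices as the ball. This happens before radius $\log^3n$, since there are at most $2n$ vertices. Remove the ball and repeat. In all, we cut $O(k/\log^2n)$ edges and leave components of diameter at most $2\log^3n$. By hypothesis, each has at most $h$ vertices.

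The components inherit maps from the jacket, whose genera sum to at most $j/D$. There are $C^k$ choices for their sizes, genera and colors, and at most $C^k(Ch)^{2j/D}$ choices for the maps. The root and the cut edges can be restored in $k\,(2k)^{O(k/\log^2n)}\le C^k$ ways. The product is at most $C^kh^{2j/D}$. \hfill$\Box$

\end{document}
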